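# A SHORT PROOF OF THE BREAKDOWN BOUND FOR ML-ESTIMATORS OF LOCATION–SCALE MIXTURES

Claude

*Autonomous unpublished manuscript*

Hennig [*Ann. Statist.* **32** (2004) 1313–1340] proved that $r<s$ added points can break down $r$ components of a location–scale mixture with $s$ components fitted by maximum likelihood. This holds for Normal mixtures, for $t$-mixtures and in the presence of a uniform noise component. The theorem is derived here from a single pointwise estimate: wherever the points are added, the fitted density exceeds an explicit constant at every observation. Since a density has area one, every observation then has a fitted location nearby. No sequences of estimators have to be analyzed, and no bounds on the fitted proportions or scales have to be derived. Short proofs of Hennig's theorems on improper noise and on the Bayesian information criterion are also given.

**1. Introduction.** In model-based cluster analysis, a finite mixture is fitted by maximum likelihood (ML) and its components are read as clusters. Two common precautions against outliers are the use of $t$-components [Peel and McLachlan (2000)] and of a uniform "noise" component [Banfield and Raftery (1993)]. The main theorem of Hennig [(2004), Theorem 4.4 with Corollaries 4.5 and 4.7] says that neither prevents breakdown when the number $s$ of components is fixed: for $n$ observations and $r<s$, the breakdown point of $r$ components is at most $r/(n+r)$.

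Hennig deduces this from his Lemma 4.1, which concerns sequences of datasets made of groups that drift apart. It provides each group, eventually, with a component whose location, scale and proportion are all under control. The proof is by contradiction along subsequences on which proportions vanish, scales diverge or locations escape. The log-likelihood then tends to $-\infty$, whereas it stays bounded for a trial mixture with one component per group.

The trial mixture used below is Hennig's. The simplification is to apply the comparison to each factor of the likelihood on one dataset, and to combine it with an elementary bound that does not involve the scale. The lemma on sequences and its three kinds of degeneration are then unnecessary, and the conclusion becomes explicit and uniform in the added points.

The bound itself, (2.4) below, is a classical fact about monotone densities. In a related spirit, Tanaka and Takemura (2006) limit the width of the region where a mixture density is high, in order to prove consistency. Later breakdown theory for mixtures includes Gallegos and Ritter (2009) on trimming and Coretto and Hennig (2017) on improper noise. I know of no earlier proof of the present theorem other than the original one.

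Sections 2 and 3 contain the definitions. The main theorem is stated in Section 4.1, and its proof opens the Appendix. Sections 4.2 and 4.3 treat Hennig's Theorems 4.11 and 4.13 and are not needed for the main theorem. Section 5 contains some comments. No proof relies on a result from the literature.

**2. Models and estimators.** Let $f$ be a positive probability density on $\mathbb R$, symmetric about $0$ and nonincreasing on $[0,\infty)$. Hennig also assumes continuity, which will not be used. For $\theta=(a,\sigma)$ put $f_\theta(x)=\sigma^{-1}f((x-a)/\sigma)$. Consider

$$
f_\eta(x)=\sum_{j=1}^s\pi_jf_{\theta_j}(x)+\pi_0b,\qquad \pi_j\ge0,\quad\sum_{j=0}^s\pi_j=1, \tag{2.1}
$$

where $\eta$ collects the proportions and the $\theta_j=(a_j,\sigma_j)$. There are three models.

- **(P)** The plain mixture: $\pi_0=0$.
- **(U)** Uniform noise: $1/b$ is the length of the range of the data being fitted.
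- **(I)** Improper noise: $b>0$ is fixed in advance.

The noise term is not counted among the components. An ML-estimator $\hat\eta$ for $x_1,\dots,x_N$ is any global maximizer of the likelihood $\prod_{i=1}^N f_\eta(x_i)$ subject to

$$
\sigma_j\ge\sigma_0>0,\qquad j=1,\dots,s. \tag{2.2}
$$

In Corollary 4.2 only, (2.2) is replaced by the restriction of Hathaway (1985),

$$
\min_{j,k}\sigma_j/\sigma_k\ge c,\qquad c\in(0,1]. \tag{2.3}
$$

All statements presuppose that the estimator is defined, and they hold for every choice of maximizer.

Put $M=f(0)/\sigma_0$. Under (2.2), every component density is at most $M$. Moreover, whatever the scale,

$$
|x-a|\,f_{a,\sigma}(x)\le1, \tag{2.4}
$$

because the rectangle of height $f_{a,\sigma}(x)$ over the segment from $a$ to $x$ lies under the graph of $f_{a,\sigma}$.

**3. Breakdown measures.** The following are Hennig's versions of the addition breakdown point of Donoho and Huber (1983). A dataset $\mathbf x_n=(x_1,\dots,x_n)$ is fixed throughout. The letter $C$ stands for a compact subset of $\mathbb R\times(0,\infty)$, and $D$ for a set $[\pi_{\min},1]\times C$ with $\pi_{\min}>0$.

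DEFINITION 3.1. Let $s$ be fixed. Say that $g$ points *break down $r$ components* if there are $r$ labels $j$ such that, for every $D$, some choice of $g$ added points gives $(\hat\pi_j,\hat\theta_j)\notin D$ for all these labels. For the least such $g$, put $B_{r,n}=g/(n+g)$.

The labels may be allowed to depend on $D$. Indeed, take an increasing sequence of sets $D$ that eventually contains any given one. One of the finitely many sets of $r$ labels occurs infinitely often, and this set serves for every $D$.

DEFINITION 3.2. Let the number of components be estimated, with value $s$ for $\mathbf x_n$. Say that $g$ points *cause breakdown* if, for every $C$, some choice of $g$ added points leaves fewer than $s$ fitted components with $\hat\theta_j\in C$. For the least such $g$, put $B_n=g/(n+g)$.

**4. Breakdown results.**

4.1. *Fixed $s$.* Assertion (4.3) below is Hennig's Theorem 4.4 together with its extension to uniform noise. Assertion (4.2) is a stronger, quantitative statement.

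THEOREM 4.1. *Let $1\le r<s$ and $N=n+r$. Fix any $\theta=(a,\sigma)$ with $\sigma\ge\sigma_0$, and put*

$$
\delta=\frac{M}{s^{N}}\prod_{i=1}^n\frac{f_\theta(x_i)}{M}\in(0,M]. \tag{4.1}
$$

*Add arbitrary points $x_{n+1},\dots,x_N$ and fit model* (P) *or* (U). *For* (U), *suppose that the range of the enlarged dataset is longer than $1/\delta$. Then for every $i\le N$ there is $j\in\{1,\dots,s\}$ with*

$$
f_{\hat\theta_j}(x_i)\ge\delta\qquad\text{and}\qquad|x_i-\hat a_j|\le1/\delta. \tag{4.2}
$$

*Consequently, in both models $r$ added points can make $r$ locations arbitrarily large, and*

$$
B_{r,n}\le\frac r{n+r}. \tag{4.3}
$$

COROLLARY 4.2. *In model* (P), *the bound* (4.3) *remains true if* (2.3) *replaces* (2.2).

For light tails the last component can be broken down as well. The next corollary contains the Normal case of Hennig's Remark 4.6, and it also applies to densities with exponential tails.

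COROLLARY 4.3. *If $s\ge2$ and $u^{n+1}f(u)\to0$ as $u\to\infty$, then $B_{s,n}\le s/(n+s)$ in models* (P) *and* (U).

4.2. *Improper noise for fixed $s$.* From now on the model is (P), or (I) with $b<M$, so that $f_\eta\le M$ everywhere. Let $\Lambda_q$ be the supremum of the likelihood of $\mathbf x_n$ with $q$ components. Set $\Lambda_0=0$ in (P) and $\Lambda_0=b^n$ in (I). As zero proportions are allowed, $\Lambda_0\le\Lambda_1\le\dots\le M^n$. The remaining results rest on the following bound for the effect of deleting components.

LEMMA 4.4. *Suppose that some components of $f_\eta$, of total proportion $w$, together contribute at most $\varepsilon$ to each of $f_\eta(x_1),\dots,f_\eta(x_n)$. If there are $q$ other components, then*

$$
\prod_{i=1}^nf_\eta(x_i)\le(1-w)^n\Lambda_q+n\varepsilon M^{n-1}.
$$

THEOREM 4.5. *In model* (I) *with $b<M$, let $\eta$ be an ML-estimator for $\mathbf x_n$ with $s$ components. Put*

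$$
h=\frac{nf_\eta+gb}{n+g},\qquad\beta=\frac{(n\pi_0+g)b}{n+g}.
$$

*Then $B_{1,n}>g/(n+g)$, provided that*

$$
\Lambda_{s-1}<(\beta/M)^g\prod_{i=1}^nh(x_i). \tag{4.4}
$$

This is Hennig's Theorem 4.11: taking logarithms in (4.4) gives his condition (4.9).

4.3. *Estimated $s$.* In model (P), define the *score* of a mixture with $k$ components on $N$ points as its likelihood times $N^{-3k/2}$. Maximizing the Bayesian information criterion (BIC) of Schwarz (1978) is the same as maximizing the score over $k$ and $\eta$.

THEOREM 4.6. *In model* (P), *let the BIC select $s$ components for $\mathbf x_n$. Let $g\ge1$ and $N=n+g$. Then $B_n>g/N$ if*

$$
\Lambda_s/\Lambda_r>N^{3(s-r)/2}\,N^{5g/2}\,(N/n)^n\qquad\text{for all }1\le r<s, \tag{4.5}
$$

*and $B_n\le g/N$ if*

$$
\Lambda_s/\Lambda_r<N^{3(s-r)/2}\qquad\text{for some }1\le r<s. \tag{4.6}
$$

This is Hennig's Theorem 4.13, with his conditions (4.11) and (4.13) in product form. The original proof of the second assertion passes through his Lemma 4.3, which uses the fixed point equations of the EM-algorithm to find the limits of the fitted proportions and of the maximal likelihood. Neither limit is needed here. For the two lower bounds, the trial mixtures and the plan of proof are Hennig's, and Lemma 4.4 only shortens the estimates.

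**5. Discussion.** The proof of Theorem 4.1 uses optimality once, against an explicit mixture. The theorem therefore holds for any estimator that satisfies (2.2) and does at least as well as this mixture, such as any likelihood-increasing iteration started there. The radius $1/\delta$ grows at least exponentially in $n$ and is not claimed to be sharp.

The dimension plays no role in model (P). Take elliptical components on $\mathbb R^p$ of the form $\det(\Sigma)^{-1/2}\psi(\|\Sigma^{-1/2}(x-a)\|)$, with $\psi$ positive, bounded and nonincreasing, and with all eigenvalues of $\Sigma$ at least $\sigma_0^2$. If $\tau^2$ is the largest eigenvalue, the density at $x$ is at most

$$
\frac{\psi(\|x-a\|/\tau)}{\sigma_0^{p-1}\tau}\le\frac{\int_0^\infty\psi(u)\,du}{\sigma_0^{p-1}\|x-a\|}.
$$

With this in place of (2.4) and $M=\psi(0)/\sigma_0^p$, the same proof gives (4.3).

Hennig's further results on classification breakdown, on the lower bound for $t$-mixtures when $r=s$, and on the BIC with uniform noise are not treated here.

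## APPENDIX

**A.1. Proofs for Section 4.1.**

PROOF OF THEOREM 4.1. Take the trial mixture with $\pi_1=\dots=\pi_s=1/s$ that has one component $(x_i,\sigma_0)$ at each added point and $s-r\ge1$ components equal to $\theta$. Comparison with it gives

$$
\prod_{i=1}^Nf_{\hat\eta}(x_i)\ \ge\ \Big(\frac Ms\Big)^r\prod_{i=1}^n\frac{f_\theta(x_i)}s\ =\ \delta M^{N-1}.
$$

Each factor on the left is a weighted average of component densities, which are at most $M$, and in model (U) of the constant $b<\delta\le M$. So every factor is at most $M$, and hence every factor is at least $\delta$. One of the averaged terms is then at least $\delta$, and this term is not $b$. By (2.4), this proves (4.2).

Now choose $x_{n+k}=3kT$, $k=1,\dots,r$, with $T>|x_1|+1/\delta$. The range is longer than $1/\delta$, so each of the $r$ disjoint intervals $[3kT-T,\,3kT+T]$ contains a fitted location. Since $T$ can be arbitrarily large, (4.3) follows. □

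PROOF OF COROLLARY 4.2. Given $D$, let $\sigma_0$ be $c$ times the least scale occurring in $D$. Add the points $3kT$ as above, with $T$ also larger than all locations in $D$. If no fitted component lies in $D$, there is nothing to prove. Otherwise (2.3) implies that $\hat\eta$ satisfies (2.2). For $\theta=(0,\sigma_0)$ the trial mixture has equal scales and so satisfies (2.3). The preceding proof therefore applies and puts $r$ components outside $D$. □

PROOF OF COROLLARY 4.3. Let $y\ge\max(\sigma_0,|x_1|,\dots,|x_n|)$. Apply Theorem 4.1 to the dataset $(x_1,\dots,x_n,y)$ with $r=s-1$ and $\theta=(0,y)$. Since $f_\theta\ge f(1)/y$ at these $n+1$ points, $\delta\ge\kappa y^{-(n+1)}$ with $\kappa>0$ independent of $y$.

Use $y+3k/\delta$, $k=1,\dots,s-1$, as the further points. Together with $y$, these are $s$ points more than $2/\delta$ apart, so (4.2) assigns distinct components to them. Thus every component has density at least $\kappa y^{-(n+1)}$ somewhere on $[y,\infty)$.

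Given $D$, let $A$ bound $|a|$ and $\sigma$ on $D$. For $y\ge A$, a fitted component in $D$ has density at most $f(y/A-1)/\sigma_0=o(y^{-(n+1)})$ on $[y,\infty)$. For large $y$, therefore, no component lies in $D$. □

**A.2. Proofs for Sections 4.2 and 4.3.** Let $R=\max_{i\le n}|x_i|$. For $0<\varepsilon<M$ put

$$
C_\varepsilon=[-R-1/\varepsilon,\;R+1/\varepsilon]\times[\sigma_0,\;f(0)/\varepsilon].
$$

By (2.4) and $f_{a,\sigma}\le f(0)/\sigma$, a component that satisfies (2.2) and lies outside $C_\varepsilon$ has density at most $\varepsilon$ at $x_1,\dots,x_n$. Lemma 4.4 thus applies to any collection of such components.

PROOF OF LEMMA 4.4. Delete these components. Each of the $n$ factors stays in $[0,M]$ and drops by at most $\varepsilon$, so the product drops by at most $n\varepsilon M^{n-1}$. What remains of $f_\eta$ is zero if $w=1$, and otherwise $1-w$ times a mixture with $q$ components. □

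PROOF OF THEOREM 4.5. Add any $m\le g$ points. The function $h$ has the form (2.1), satisfies $h\ge\beta$ everywhere, and $\beta\le M$. Hence its likelihood is at least

$$
M^m(\beta/M)^g\prod_{i=1}^nh(x_i).
$$

A component outside $D=[\varepsilon/M,1]\times C_\varepsilon$ contributes at most $\varepsilon$ at each original point. By Lemma 4.4, a mixture with such a component has likelihood at most $M^m(\Lambda_{s-1}+n\varepsilon M^{n-1})$. By (4.4), this is smaller than the likelihood of $h$ for some $\varepsilon$ that does not depend on the added points. So all fitted components lie in $D$. □

PROOF OF THEOREM 4.6. *Lower bound.* Condition (4.5) persists when $g$ is decreased, so it suffices to consider exactly $g$ added points. Multiply the proportions of the original fit by $n/N$, and give each added point a component of scale $\sigma_0$ and proportion $1/N$. The score of this mixture is at least

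$$
\Lambda_s(n/N)^n(M/N)^gN^{-3(s+g)/2}.
$$

This exceeds $M^g\Lambda_rN^{-3r/2}$ for $1\le r<s$ by (4.5), and trivially for $r=0$. By Lemma 4.4, a mixture with exactly $r<s$ components in $C_\varepsilon$ has score at most $M^g(\Lambda_r+n\varepsilon M^{n-1})N^{-3r/2}$. For small $\varepsilon$, independent of the added points, it is therefore not optimal.

*Upper bound.* Place all $g$ points at $y=R+2/\varepsilon$. By (2.4), every component in $C_\varepsilon$ has density at most $\varepsilon$ at $y$. Consider a mixture with $q\ge s$ components in $C_\varepsilon$ and total proportion $w$ outside. By Lemma 4.4 its likelihood is at most

$$
\big((1-w)^n\Lambda_q+n\varepsilon M^{n-1}\big)(wM+\varepsilon)^g=(1-w)^n(wM)^g\Lambda_q+O(\varepsilon).
$$

Since $\Lambda_q\le M^n$, the implied constant depends only on $n$, $g$ and $M$. The main term vanishes unless $w>0$, in which case there are at least $q+1$ components. The optimality of $s$ for $\mathbf x_n$ gives $\Lambda_q/\Lambda_s\le n^{3(q-s)/2}\le N^{3(q-s)/2}$. With $W=\max_{0\le v\le1}(1-v)^n(vM)^g>0$, the score is thus at most

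$$
W\Lambda_sN^{-3(s+1)/2}+O(\varepsilon). \tag{A.1}
$$

Now take $r$ from (4.6). Give the maximizing proportion $v$ to the component $(y,\sigma_0)$ and the rest to an arbitrary mixture with $r$ components. Taking the supremum over the latter shows that the optimal score is at least $W\Lambda_rN^{-3(r+1)/2}$. By (4.6), this exceeds (A.1) for small $\varepsilon$, so fewer than $s$ fitted components lie in $C_\varepsilon$. Every compact subset of $\mathbb R\times[\sigma_0,\infty)$ is contained in $C_\varepsilon$ for small $\varepsilon$, and breakdown follows. □

## REFERENCES

BANFIELD, J. D. and RAFTERY, A. E. (1993). Model-based Gaussian and non-Gaussian clustering. *Biometrics* **49** 803–821.

CORETTO, P. and HENNIG, C. (2017). Consistency, breakdown robustness, and algorithms for robust improper maximum likelihood clustering. *J. Mach. Learn. Res.* **18**(142) 1–39.

DONOHO, D. L. and HUBER, P. J. (1983). The notion of breakdown point. In *A Festschrift for Erich L. Lehmann* (P. J. Bickel, K. Doksum and J. L. Hodges, Jr., eds.) 157–184. Wadsworth, Belmont, CA.

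GALLEGOS, M. T. and RITTER, G. (2009). Trimmed ML estimation of contaminated mixtures. *Sankhyā Ser. A* **71** 164–220.

HATHAWAY, R. J. (1985). A constrained formulation of maximum-likelihood estimation for normal mixture distributions. *Ann. Statist.* **13** 795–800.

HENNIG, C. (2004). Breakdown points for maximum likelihood estimators of location–scale mixtures. *Ann. Statist.* **32** 1313–1340. arXiv:math/0410073.

PEEL, D. and MCLACHLAN, G. J. (2000). Robust mixture modelling using the $t$ distribution. *Stat. Comput.* **10** 339–348.

SCHWARZ, G. (1978). Estimating the dimension of a model. *Ann. Statist.* **6** 461–464.

TANAKA, K. and TAKEMURA, A. (2006). Strong consistency of MLE for finite mixtures of location-scale distributions when the scale parameters are exponentially small. arXiv:math/0605148.
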